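\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hfill$\Box$\endtrivlist}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\Qb}{{\overline{\Q}}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Descent for local quadratic twists of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F.~Fit\'e asked whether two abelian varieties of dimension $g$ over a number field, whose reductions are quadratic twists at almost all primes, are quadratic twists up to isogeny. We determine the dimensions for which this local-global principle is true. For geometrically simple varieties it holds if and only if $4\nmid g$. For arbitrary varieties it holds over $\Q$ if and only if $g\leq 3$, and over all number fields if and only if $g\leq 2$. The exceptions in dimension $3$, which were overlooked in the literature, are classified. The main step is the vanishing of a 2-cocycle which obstructs the descent of a quadratic character.
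\end{abstract}

\section{Introduction}

$K$ is a number field, $G=\Gal(\Kb/K)$, and $A,B$ are abelian varieties of dimension $g$ over $K$. Isogeny over the base field is written $\sim$. A quadratic character is allowed to be trivial. We call $B$ a {\it quadratic twist} of $A$ if $B\sim A^\chi$ for a quadratic character $\chi$ of $G$. We study the following situation:

\medskip\noindent
{\it For all primes $v$ of $K$ in a set of density one, the reduction $B_v$ is isogenous to $A_v$ or to the quadratic twist of $A_v$.}

\medskip\noindent
Then $A$ and $B$ are {\it locally quadratic twists}. They are {\it strongly locally quadratic twists} if, more precisely, $B_{K_v}$ is a quadratic twist of $A_{K_v}$ for a set of $v$ of density one. We say that {\it the principle holds for $A$} if every $B$ which is locally a quadratic twist of $A$ is a quadratic twist of $A$.

For elliptic curves the principle follows from work of Ramakrishnan \cite{Ram} and Rajan \cite{Raj}, among others. The problem for general $g$ is due to Fit\'e \cite{Fi}. He proves the principle when $\End(A_\Kb)=\Z$, states it for all $A$ with $g\leq 3$ (Theorem 1.1 there), and gives a counterexample with $g=4$. Ambrosi, Coppola and Fit\'e \cite{ACF} found geometrically simple counterexamples of dimension $p-1$ for the primes $p\equiv 13 \bmod 24$, and Mauri \cite{Ma} found one of dimension $4$. Twists of higher order are treated in \cite{CLL}. As far as we know, the principle had not been proved for all geometrically simple varieties of any dimension $g>3$, and no counterexample of odd dimension was known. We settle the question for every $g$.

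\medskip\noindent
{\it The principle holds for all geometrically simple abelian varieties of dimension $g$ over number fields if and only if $4\nmid g$. If $4\mid g$, then there are geometrically simple counterexamples over $\Q$} (Theorems \ref{simple} and \ref{four}).

\medskip\noindent
{\it The principle holds for all abelian varieties of dimension $g$ over $\Q$ if and only if $g\leq 3$. It holds in dimension $g$ over all number fields if and only if $g\leq 2$} (Corollary \ref{all}).

\medskip
The second statement shows that Theorem 1.1 of \cite{Fi} needs an exception. There is a counterexample of dimension $3$ over $\Q(\sqrt{-6})$, which can be checked by hand (Example \ref{three}). Theorem \ref{dim3} lists all counterexamples of dimension $3$; none occurs over a field with a real place. Our proofs do not rely on the theorems of \cite{Fi}. The counterexamples for the two statements above are strongly locally quadratic twists, so both statements are also true for the strong form of the principle. The two local notions are nevertheless different. This is shown in the Appendix and answers a question of \cite{ACF}.

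The method is as follows. Each isotypic part of the Tate module is a tensor product of an irreducible representation of the connected monodromy group and a representation with finite image. A comparison of the finite factors of $A$ and $B$ produces a quadratic character $\chi$ of a normal subgroup $N\subset G$. A 2-cocycle of $G/N$ is the obstruction for the descent of $\chi$ to $G$. If $4\nmid g$, a nontrivial obstruction would force a symmetry of the Frobenius eigenvalues on a whole component of the monodromy group. We exclude this by looking at the extremal weights of a twisted torus.

We fix a prime $\ell$ and put $C=\overline{\Q}_\ell\supset\Qb$. The representations of $G$ on $V=V_\ell(A)\otimes C$ and $V'=V_\ell(B)\otimes C$ are $\rho$ and $\rho'$. By Faltings \cite{Fa} they are semisimple, and $B\sim A^\chi$ if and only if $\rho'\cong\chi\rho$. The multiset of eigenvalues of an operator $x$ on a space $W$ is $\Ev(x|W)$.

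\section{A version of Clifford's theorem}

In this section $A$ and $B$ are locally quadratic twists. Let $\mathcal G$ be the Zariski closure of the image of $\rho\oplus\rho'$. Its identity component $H$ is reductive. We write $\sigma H$ for the component containing the image of $\sigma\in G$, and $G^0$ for the preimage of $H$ in $G$. Every open subgroup of $G^0$ has dense image in $H$. We call $\epsilon\in\{\pm1\}$ a {\it sign of $\sigma$} if
\[ \Ev(x|V')=\epsilon\Ev(x|V)\quad\mbox{for all }x\in\sigma H .\]
An element may have two signs. Conjugate elements have the same signs.

\begin{lemma}\label{sign} Every $\sigma\in G$ has a sign, and $V\cong V'$ as representations of $H$.
\end{lemma}
\begin{proof} The two conditions $\Ev(x|V')=\pm\Ev(x|V)$ define closed subsets of $\mathcal G$. By Chebotarev's theorem their union is dense, so every component lies in one of them. Taking $x=1$ shows that the sign on $H$ is $+1$. Hence the semisimple representations $V,V'$ of $H$ have the same character. \end{proof}

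In particular $H$ acts faithfully on $V$, and $A_\Kb\sim B_\Kb$. Let $V_\lambda$, $\lambda\in\Lambda$, be the distinct irreducible representations of $H$ occurring in $V$. Let $d_\lambda$ be their multiplicities and $W_\lambda\subset V$, $W'_\lambda\subset V'$ the isotypic components. The group $G$ acts on $\Lambda$, with $\sigma W_\lambda=W_{\sigma\lambda}$ and $\sigma W'_\lambda=W'_{\sigma\lambda}$. Write $G_\lambda$ for the stabilizer of $\lambda$, and put $N=\bigcap_\lambda G_\lambda$ and $\Gamma=G/N$.

The next statement is a standard consequence of a theorem of Tate; compare \cite{Pa}.

\begin{proposition}\label{tensor} There are a representation $r_\lambda$ of $G_\lambda$ on $V_\lambda$ and representations $\theta_\lambda,\theta'_\lambda$ of $G_\lambda$, of dimension $d_\lambda$ and with finite image, such that
\[ W_\lambda\cong r_\lambda\otimes\theta_\lambda,\qquad W'_\lambda\cong r_\lambda\otimes\theta'_\lambda .\]
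Under these isomorphisms $H$ acts on the first factor $V_\lambda$ only.
\end{proposition}
\begin{proof} Write $W_\lambda=V_\lambda\otimes M_\lambda$. The group $G_\lambda$ normalizes the commutant $\End(M_\lambda)$ of $H$. This gives a homomorphism $G_\lambda\to{\rm PGL}(M_\lambda)$ which is trivial on $G^0$. By Tate's theorem $H^2(G_\lambda,C^*)=0$ for the discrete module $C^*$ (\cite{Se1}, \S 6), so it lifts to a representation $\theta_\lambda$ with finite image. The operator $\rho(\sigma)(1\otimes\theta_\lambda(\sigma))^{-1}$ commutes with $\End(M_\lambda)$. So it has the form $r_\lambda(\sigma)\otimes1$, and $r_\lambda$ is a representation. Define $\theta'_\lambda$ on $\Hom_H(V_\lambda,V')$ by $f\mapsto\rho'(\sigma)f\,r_\lambda(\sigma)^{-1}$. It is trivial on $G^0\cap\ker\theta_\lambda$. \end{proof}

We will use the following facts on tori. Suppose that $x\in\mathcal G$ normalizes a Borel subgroup of $H$ and a maximal torus $T$ in it. Every component of $\mathcal G$ contains such elements. Let $S$ be the identity component of the centralizer of $x$ in $T$. Some positive power of $x$ lies in $T$, and hence some positive power lies in $S$. Two characters of $T$ agree on $S$ if and only if they have the same average under $x$. The sum $y_0$ of the positive coroots is a cocharacter of $S$. The highest weight of $V_\lambda$ is denoted by $\omega_\lambda$. It is the only weight of $V_\lambda$ at which $\langle\,\cdot\,,y_0\rangle$ is maximal. The weight space of a character $\alpha$ of $S$ is $V[\alpha]$.

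\begin{lemma}\label{compare} Let $\epsilon$ be a sign of $\sigma$.\\
{\rm (1)} If $\sigma\lambda=\lambda$, then $\tr\theta'_\lambda(\sigma)=\epsilon\tr\theta_\lambda(\sigma)$.\\
{\rm (2)} If $\sigma\in N$, then $\Ev\theta'_\lambda(\sigma)=\epsilon\Ev\theta_\lambda(\sigma)$ for all $\lambda$.
\end{lemma}
\begin{proof} (1) For $h\in H$ one has
\begin{equation}\label{trace}
\tr(\sigma h|V)=\sum_{\sigma\lambda=\lambda}\tr\theta_\lambda(\sigma)\cdot\tr(r_\lambda(\sigma)h),
\end{equation}
and similarly for $V'$. The functions $h\mapsto\tr(r_\lambda(\sigma)h)$ are nonzero matrix coefficients of distinct irreducible representations. So they are linearly independent.

(2) Choose $x=\sigma h_0$, $T$ and $S$ as above, and put $u_\lambda=r_\lambda(\sigma)h_0$. Fix $j\geq1$ and put $c_\lambda=\tr\theta'_\lambda(\sigma^j)-\epsilon^j\tr\theta_\lambda(\sigma^j)$. Comparing the traces of $(xs)^j$ on $V$ and $V'$ gives
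\[ \sum_\lambda c_\lambda\sum_\alpha\tr(u_\lambda^j\,|\,V_\lambda[\alpha])\,\alpha(s)^j=0\quad\mbox{for all }s\in S.\]
Suppose that some $c_\lambda\neq0$, and choose such a $\lambda$ with $\langle\omega_\lambda,y_0\rangle$ maximal. If $c_\mu\neq0$ and a weight of $V_\mu$ agrees with $\omega_\lambda$ on $S$, then this weight is $\omega_\mu$. Since $x$ fixes $\omega_\lambda$ and $\omega_\mu$, it follows that $\mu=\lambda$. So the character $(\omega_\lambda|_S)^j$ occurs in just one term. That term is nonzero, because its weight space is a line. This is a contradiction. Thus $c_\lambda=0$ for all $j$ and $\lambda$. \end{proof}

\begin{corollary}\label{odd} Suppose that some $d_\lambda$ is odd. Then every $\sigma\in N$ has a single sign $\chi(\sigma)$. The map $\chi$ is a $G$-invariant quadratic character of $N$, and $\rho'|_N\cong\chi\rho|_N$.
\end{corollary}
\begin{proof} A sign of $\sigma\in N$ equals $\det\theta'_\lambda(\sigma)/\det\theta_\lambda(\sigma)$. \end{proof}

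\begin{lemma}\label{cocycle} A $G$-invariant quadratic character $\chi$ of $N$ extends to a quadratic character of $G$ in each of the following cases:\\
{\rm (1)} $\chi$ extends to a quadratic character of the preimage of a Sylow $2$-subgroup of $\Gamma$. For instance, $|\Gamma|$ is odd.\\
{\rm (2)} $8\nmid|\Gamma|$, and $\chi(\sigma^m)=1$ for every $\sigma\in G$ whose image in $\Gamma$ has order $m\in\{2,4\}$.
\end{lemma}
\begin{proof} Assume $\chi\neq1$. The central extension $G/\ker\chi$ of $\Gamma$ is given by a 2-cocycle class $c\in H^2(\Gamma,\{\pm1\})$, and $\chi$ extends if and only if $c$ is trivial. Restriction to a Sylow 2-subgroup $P$ is injective on this cohomology group. This proves (1). In case (2), if $P$ is cyclic, a lift of a generator splits the extension over $P$. Otherwise $P\cong(\Z/2\Z)^2$. Its preimage in $G/\ker\chi$ then has exponent $2$, and the extension splits again. \end{proof}

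The last lemma of this section is due to Ramakrishnan \cite{Ram} for $k=1$. The argument with orthogonal groups is that of Larsen \cite{La}.

\begin{lemma}\label{small} Let $k\in\{1,2\}$. Let $r,r'$ be continuous semisimple representations of a profinite group in ${\rm GSp}_{2k}(C)$ with the same multiplier. If $\Ev r'(\sigma)=\pm\Ev r(\sigma)$ for every $\sigma$, then $r'\cong\chi r$ for a quadratic character $\chi$.
\end{lemma}
\begin{proof} There is a surjection ${\rm GSp}_{2k}\to{\rm SO}_{2k+1}\times\mathbb G_m$ with kernel $\{\pm1\}$, whose second component is the multiplier. The two resulting representations in ${\rm SO}_{2k+1}(C)$ are semisimple and have the same character. So they are conjugate in ${\rm O}_{2k+1}={\rm SO}_{2k+1}\times\{\pm1\}$. After conjugating $r'$ one has $r'(\sigma)=\chi(\sigma)r(\sigma)$ with $\chi(\sigma)=\pm1$, and $\chi$ is a character. \end{proof}

By Lemmas \ref{sign} and \ref{small}, the principle holds for $g\leq2$. This recovers the result of \cite{Fi} for abelian surfaces.

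\section{Geometrically simple varieties}

\begin{theorem}\label{simple} The principle holds for $A$ in the following cases:\\
{\rm (1)} $A$ is geometrically simple and $4\nmid g$.\\
{\rm (2)} $A_\Kb$ is isogenous to a power of a simple variety and $g$ is odd.
\end{theorem}

Until the end of the proof, $A$ and $B$ are locally quadratic twists and $A_\Kb\sim A_0^k$ with $A_0$ simple. Let $F$ be the center of $D=\End(A_\Kb)\otimes\Q$ and put $[D:F]=d^2$. The field $F$ is totally real or a CM field. By \cite{Fa} one has $D\otimes C=\End_H(V)$. So $\Lambda$ is the set of embeddings $F\to\Qb\subset C$, the $W_\lambda$ are the eigenspaces of $F$, and $d_\lambda=d$. As $V_\ell(A)$ is free over $F\otimes\Q_\ell$, all $V_\lambda$ have the same dimension $n$, and
\[ 2g=[F:\Q]\,d\,n .\]
The group $\Gamma$ is a subgroup of ${\rm Aut}(F)$ and acts freely on $\Lambda$. Hence $|\Gamma|$ divides $[F:\Q]$, and the traces of $\rho$ and $\rho'$ vanish outside $N$. It follows that:

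\medskip\noindent
{\it $B$ is a quadratic twist of $A$ as soon as $\rho'|_N\cong\chi\rho|_N$ for a character $\chi$ of $N$ which extends to a quadratic character of $G$.}

\subsection{The special case $d$ odd}

\begin{proposition}\label{dodd} If $d$ is odd and $4\nmid g$, then $B$ is a quadratic twist of $A$.
\end{proposition}

Let $\chi$ be as in Corollary \ref{odd}. We have $8\nmid|\Gamma|$. By Lemma \ref{cocycle} it suffices to derive a contradiction from the following assumption:

\medskip\noindent
{\it Some $\sigma\in G$ has order $m\in\{2,4\}$ in $\Gamma$ and satisfies $\chi(\sigma^m)=-1$.}

\subsubsection{A symmetry of the eigenvalues}

An element $x\in\sigma H$ permutes the $W_\lambda$ in cycles of length $m$. So $\det(z-x|V)=R(z^m)$, where $R(z)$ is the product of the polynomials $\det(z-x^m|W_\lambda)$ for one $\lambda$ in each cycle. In the same way $\det(z-x|V')=R'(z^m)$. By Lemma \ref{compare}(2), applied to $\sigma^m$, the roots of $R'$ are the negatives of those of $R$.

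Since $m$ is even, $\Ev(x|V)$ is stable under $-1$. So Lemma \ref{sign} gives $R'=R$. Therefore $R$ is an even polynomial, and $2m$ divides $2g$. We conclude:

\medskip\noindent
{\it $m=2$, $g\equiv2\bmod4$, and for all $x\in\sigma H$ the multiset $\Ev(x|V)$ is stable under multiplication by $\sqrt{-1}$.}

\subsubsection{The extremal weights of a general Frobenius element}

Let $n_0\geq 1$ be divisible by the order of every root of unity of degree $\leq(2g)^2$ over $\Q$. Let $e$ be the largest number of distinct eigenvalues of $x^{n_0}$ on $V$, for $x\in\sigma H$. It is attained on a nonempty open subset of $\sigma H$. Choose $x$ in this subset which is the image of a Frobenius element at a prime $v\nmid\ell$ of good reduction. Then $x$ is semisimple, so it normalizes a Borel subgroup of $H$ and a maximal torus $T$ in it (\cite{St}, Theorem 7.5). Let $S\subset T$ be as in Section 2, and let $\Omega$ and $\Omega_\lambda$ be the sets of weights of $S$ on $V$ and $V_\lambda$.

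Let $U$ be the $\Q$-vector space $\Qb^*/\{\mbox{roots of unity}\}$, written additively. Choose $j_0\geq1$ with $x^{j_0}\in S$. The set $\Omega$ generates the character group $X^*(S)$, and the eigenvalues of $x$ are algebraic. So we can define a homomorphism
\[ \varphi:X^*(S)\to U,\qquad \varphi(\alpha)=\tfrac1{j_0}\,[\alpha(x^{j_0})].\]
All eigenvalues of $x$ on $V[\alpha]$ have class $\varphi(\alpha)$.

\begin{lemma}\label{frob} {\rm (1)} The map $\varphi$ is injective on $\Omega$, and $4\mid\dim V[\alpha]$ for all $\alpha\in\Omega$.\\
{\rm (2)} For $\tau\in\Gal(\Qb/\Q)$ one has $\tau\varphi(\Omega_\lambda)=\varphi(\Omega_{\tau\circ\lambda})$.
\end{lemma}
\begin{proof} (1) A ratio of two eigenvalues of $x$ has degree $\leq(2g)^2$. So $|\varphi(\Omega)|=e$, by the choice of $n_0$ and $x$. For general $s\in S$, the element $(xs)^{n_0}$ has at least $|\Omega|$ distinct eigenvalues. Thus $|\Omega|\leq e$ and $\varphi$ is injective on $\Omega$. Now $\dim V[\alpha]$ is the number of eigenvalues of $x$ in the class $\varphi(\alpha)$. This number is divisible by $4$, by 3.1.1.

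(2) The element $x^2$ preserves every $W_\lambda$. For $a\in F$ and $j\geq1$, the sum $\sum_\lambda\lambda(a)\tr(x^{2j}|W_\lambda)$ is the trace of an endomorphism, up to isogeny, of $A_v$ over the algebraic closure of the residue field. So it is rational. Hence there is $t_j\in F$ with $\tr(x^{2j}|W_\lambda)=\lambda(t_j)$ for all $\lambda$. It follows that $\tau$ maps $\Ev(x^2|W_\lambda)$ to $\Ev(x^2|W_{\tau\circ\lambda})$. The classes of these eigenvalues form the sets $2\varphi(\Omega_\lambda)$ and $2\varphi(\Omega_{\tau\circ\lambda})$. \end{proof}

Call $\alpha\in\Omega$ {\it extremal} if $\varphi(\alpha)$ is a vertex of the convex hull of $\varphi(\Omega)$ in $U$. Put $\Lambda_\alpha=\{\lambda\ |\ \alpha\in\Omega_\lambda\}$.

\begin{lemma}\label{block} For extremal $\alpha$, the set $\Lambda_\alpha$ is a fibre of the map $\lambda\mapsto\omega_\lambda|_S$, and $\dim V[\alpha]=d\,|\Lambda_\alpha|$.
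\end{lemma}
\begin{proof} By Lemma \ref{frob}(1) there is a rational cocharacter $y$ of $S$ such that $\alpha$ is the only element of $\Omega$ where $\langle\,\cdot\,,y\rangle$ is maximal. After adding a small multiple of $y_0$, we may suppose that no root vanishes on $y$. There is a unique $w$ in the Weyl group for which $w^{-1}y$ is dominant. Since $x$ fixes $y$ and the dominant chamber, it commutes with $w$. So $w$ preserves $S$.

Among the weights of $T$ on $V_\lambda$, the maximum of $\langle\,\cdot\,,y\rangle$ is attained only at $w\omega_\lambda$, and this weight has multiplicity one. Therefore $\alpha\in\Omega_\lambda$ if and only if $\omega_\lambda|_S=w^{-1}\alpha$, and in that case $\dim V_\lambda[\alpha]=1$. \end{proof}

By Lemma \ref{frob}(2), $\Gal(\Qb/\Q)$ permutes the sets $\Lambda_\alpha$ with $\alpha$ extremal. It acts transitively on $\Lambda$. By Lemma \ref{block}, the translates of one such set therefore form a partition of $\Lambda$. Their common size is divisible by $4$, since $d$ is odd and $4\mid\dim V[\alpha]$. On the other hand $[F:\Q]\,d\,n=2g\equiv4\bmod8$. So $n$ is odd and the number of translates is odd. A complex conjugation in $\Gal(\Qb/\Q)$ then fixes one of them. Write $\overline\lambda$ for the complex conjugate of $\lambda$. We have found:

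\medskip\noindent
{\it $n$ is odd, and $\omega_\lambda|_S=\omega_{\overline\lambda}|_S$ for some $\lambda$.}

\subsubsection{The end of the proof of Proposition \ref{dodd}}

The element $x$ interchanges $\omega_\mu$ and $\omega_{\sigma\mu}$ for every $\mu$. Thus the equality just found says that
\[ \omega_\lambda+\omega_{\sigma\lambda}=\omega_{\overline\lambda}+\omega_{\sigma\overline\lambda}.\]
Let $\nu$ be the character of $\mathcal G$ extending the cyclotomic character. It is the multiplier for the Weil pairings of polarizations of both $A$ and $B$. The Rosati involution induces complex conjugation on $F$, so $V_{\overline\mu}\cong\nu\otimes V_\mu^\vee$. If $\omega^*$ denotes the highest weight of the dual representation, we get
\begin{equation}\label{weights}
\omega_\lambda+\omega_{\sigma\lambda}=2\nu+\omega_\lambda^*+\omega_{\sigma\lambda}^* .
\end{equation}
We claim that $\omega_{\sigma\lambda}=\nu+\omega_\lambda^*$. On the connected center of $H$ one has $\omega^*=-\omega$, and there the claim follows from (\ref{weights}). On a simple factor of $H$, equation (\ref{weights}) reads $a+b=a^*+b^*$, where $a,b$ are the components of $\omega_\lambda,\omega_{\sigma\lambda}$. By a theorem of Pink (\cite{Pi}, Corollary 5.11), each nonzero component of a highest weight of $V$ is a minuscule fundamental weight. The representations with highest weights $a$ and $b$ have odd dimension, because $n$ is odd. A self-dual representation of odd dimension has the weight zero, and a nontrivial minuscule representation does not. So $a=a^*$ only if $a=0$, and likewise for $b$. Now $a+b=a^*+b^*$ forces $b=a^*$. This proves the claim.

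Thus $V_{\sigma\lambda}\cong\nu\otimes V_\lambda^\vee$. The space $W_\lambda\oplus W_{\sigma\lambda}$ is therefore nondegenerate for the Weil pairing, and $\sigma$ has determinant $\nu(\sigma)^{dn}$ on it. Since $\sigma$ interchanges the two summands,
\[ \det(\sigma^2|W_\lambda)=(-\nu(\sigma))^{dn}.\]
The same argument gives the same value for $\det(\sigma^2|W'_\lambda)$. But by Lemma \ref{compare}(2) the ratio of the two determinants is $\chi(\sigma^2)^{dn}=-1$. This contradiction proves Proposition \ref{dodd}. \hfill$\Box$

\subsection{The general case}

\begin{remark}\label{zero}{\rm Suppose that $d=2$ and $\sigma\in N$. Then $\sigma$ acts on $D$ by an $F$-algebra automorphism. On $D\otimes_{F,\lambda}C=\End(M_\lambda)$ this is conjugation by $\theta_\lambda(\sigma)$. Hence $\tr\theta_\lambda(\sigma)=0$ if and only if this automorphism of $D$ has order exactly $2$. This condition does not depend on $\lambda$.}
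\end{remark}

\noindent{\it Proof of Theorem \ref{simple}.} Write $d=kd_0$. The rational homology $H_1$ of $A_0$ is a vector space over a division algebra of dimension $[F:\Q]\,d_0^2$. So this number divides $2\dim A_0$. In case (2) it follows that $d$ is odd, and Proposition \ref{dodd} applies.

In case (1) we may suppose that $d$ is even. Then $[F:\Q]$ is odd. So $F$ is totally real, and $d=2$ by Albert's classification (\cite{Mu}, \S 21). Moreover $|\Gamma|$ is odd.

Fix $\lambda$. By Lemmas \ref{compare}(2) and \ref{small} there is a quadratic character $\chi$ of $N$ with $\theta'_\lambda\cong\chi\theta_\lambda$. Let $\sigma\in N$ have sign $\epsilon$. If $\tr\theta_\lambda(\sigma)\neq0$, then $\epsilon=\chi(\sigma)$. If $\tr\theta_\lambda(\sigma)=0$, then $\tr\rho(\sigma)=\tr\rho'(\sigma)=0$ by Remark \ref{zero}. In both cases $\tr\rho'(\sigma)=\chi(\sigma)\tr\rho(\sigma)$. So $\rho'|_N\cong\chi\rho|_N$.

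Every conjugate $\chi^\gamma$, $\gamma\in\Gamma$, has the same property. As $|\Gamma|$ is odd, so does $\prod_\gamma\chi^\gamma$. This character is $G$-invariant, and it extends to $G$ by Lemma \ref{cocycle}(1). \hfill$\Box$

\subsubsection{Counterexamples for $4\mid g$}

\begin{theorem}\label{four} For every $g$ divisible by $4$ there are geometrically simple abelian varieties $A,B$ of dimension $g$ over $\Q$ which are quadratic twists over $\Q_p$ for all odd $p$, but not over $\Q$.
\end{theorem}

The twist below comes from Wang's element $16$, as in \cite{ACF} and \cite{Ma}. Our task is to find a geometrically simple variety to which it applies in each dimension.

\begin{proof} Write $g=qn/4$, with $n$ odd and $q\geq16$ a power of $2$. Put
\[ f=x(x-1)^2\prod_{j=1}^{(n-1)/2}(x-a_j)(x-b_j)^{q-1},\]
with distinct $a_j,b_j\in\Q\setminus\{0,1\}$. Let $A$ and $B$ be the Prym varieties, for the involution $y\mapsto-y$, of the smooth projective curves
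\[ y^q=f(x)\qquad\mbox{and}\qquad y^q=2^{q/4}f(x).\]
The field $F=\Q(\zeta_q)$ acts on $A$ by endomorphisms defined over $F$. Its eigenspaces on $H^1(A)$ are indexed by $k\in(\Z/q\Z)^*$. There are $n+2$ branch points, with exponents $1,2,-3$ and pairs $1,-1$. So every eigenspace has dimension $n$, and $\dim A=g$.

\smallskip
{\it For suitable $a_j,b_j$, the field $F$ is its own centralizer in $D=\End(A_\Qb)\otimes\Q$.} This is clear for $n=1$. For $n\geq3$, let $t=a_1$ vary and keep the other points fixed. Each eigenspace then forms a Jordan--Pochhammer local system on the $t$-line. It is the middle convolution of a rank one system with nontrivial local monodromies at the $n$ other finite branch points. Such a system is irreducible. Its local monodromy $u$ at one of these points has ${\rm rank}(u-1)=1$, and $\det u$ is the product of the rank one monodromies at that point and at $t$ (see \cite{Ka}, \cite{DR}). These $u$ generate the monodromy group $\Pi$. At $b_1$ one has $\det u=1$, so $u$ is a transvection.

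This transvection lies in the identity component $\Pi^0$ of the Zariski closure of $\Pi$. In a decomposition into irreducible representations of $\Pi^0$, it acts nontrivially on exactly one summand. That summand thus has multiplicity one and dimension $\geq2$. By Clifford's theorem the same holds for all summands. An element $u$ with ${\rm rank}(u-1)=1$ cannot move such a summand to another one. So there is only one summand, and $\Pi^0$ acts irreducibly.

For $t\in\Q$ outside a thin set, the image of $\Gal(\Qb/\Q)$ on $V_\ell(A)$ equals the image of the arithmetic fundamental group of the family (\cite{Se2}, \S 10.6). Choose such a $t$. Then every sufficiently small open subgroup of $\Gal(\Qb/\Q)$ acts irreducibly on each eigenspace of $F$. This proves the assertion.

\smallskip
{\it One has $D=F$, so $A$ is geometrically simple.} By the above, the center $F_0$ of $D$ is a subfield of $F$, and $D$ is a simple algebra with maximal subfield $F$. So the multiplicity $s_k$ of the $k$-th embedding of $F$ on the Lie algebra of $A$ is invariant under $\Gal(F/F_0)\subset(\Z/q\Z)^*$. Let $\{\cdot\}$ denote the fractional part. Up to replacing $k$ by $-k$, the Chevalley--Weil formula gives
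\[ s_k=\tfrac{n-1}2+\{k/q\}+\{2k/q\}+\{-3k/q\}-1 .\]
Thus $s_k=\frac{n-1}2$ if $\{k/q\}\in(0,\frac13)\cup(\frac12,\frac23)$, and $s_k=\frac{n+1}2$ otherwise. The elements of order $2$ in $(\Z/q\Z)^*$ are $-1$ and $q/2\pm1$. One has $s_{-1}\neq s_1$ and $s_{q/2-1}\neq s_1$. There is an odd $k$ with $q/6<k<q/3$, and for it $s_{(q/2+1)k}=s_{k+q/2}\neq s_k$. So $\Gal(F/F_0)$ is trivial, and $D=F$.

\smallskip
{\it The twist.} For odd $p$, one of $-1,2,-2$ is a square in $\Q_p$. So $16=(1+\sqrt{-1})^8=(\sqrt{\pm2})^8$ is an eighth power in $\Q_p$. Hence $2^{q/4}=b^{q/2}$ with $b\in\Q_p$. The substitution $y\mapsto\sqrt b\,y$ shows that $B_{\Q_p}$ is the quadratic twist of $A_{\Q_p}$ by $b$.

In the same way $B_F$ is the twist of $A_F$ by the character $\chi$ of the quadratic extension $F(2^{1/4})/F$. Suppose that $B\sim A^\psi$ over $\Q$. All endomorphisms of $A$ are defined over $F$, so $A_F$ is not isogenous to a twist of itself by a nontrivial quadratic character. Hence $\chi$ is the restriction of $\psi$. This makes $F(2^{1/4})$ abelian over $\Q$, which is false. \end{proof}

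\section{Varieties that are not geometrically simple}

A {\it self-twist} of $A$ is a quadratic character $\chi$ with $A^\chi\sim A$. For an elliptic curve $E$ over $K$, the group $G$ acts on $\End(E_\Kb)$ through a quadratic character, which we call the {\it CM character} of $E$. It is nontrivial exactly when $E$ has complex multiplication that is not defined over $K$. The self-twists of a power of $E$ are $1$ and the CM character.

The next construction is an arithmetic form of the failure of element-conjugacy to imply conjugacy in ${\rm Sp}(1)^3/\{\pm1\}$; for the group theory see \cite{La}, \cite{Yu}.

\begin{lemma}\label{triple} Let $\eta_1,\eta_2,\eta_3$ be nontrivial quadratic characters with $\eta_1\eta_2\eta_3=1$. Let $A_1,A_2,A_3$ be abelian varieties, no two of which have a common isogeny factor over $\Kb$. Suppose that the self-twists of $A_i$ are exactly $1$ and $\eta_i$. Then
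\[ A=A_1\times A_2\times A_3\quad\mbox{and}\quad B=A_1\times A_2\times A_3^{\eta_1}\]
are strongly locally quadratic twists, but not quadratic twists.
\end{lemma}
\begin{proof} At a prime $v$ where the $\eta_i$ are unramified, one of them is trivial and the other two coincide. If $\eta_1$ or $\eta_2$ is trivial at $v$, then $B\sim A$ over $K_v$. If $\eta_3$ is trivial at $v$, then $B\sim A^{\eta_1}$ over $K_v$.

If $B\sim A^\chi$ over $K$, then $\chi$ is a self-twist of $A_1$ and of $A_2$, so $\chi=1$. Then $\eta_1$ is a self-twist of $A_3$, which is false. \end{proof}

\begin{example}\label{three}{\rm Let $K=\Q(\sqrt{-6})$ and
\[ E_1: y^2=x^3-x,\qquad E_2: y^2=x^3+4x^2+2x,\qquad E_3: y^2=x^3+1 .\]
Their CM characters belong to $K(\sqrt{-1})$, $K(\sqrt{-2})$ and $K(\sqrt{-3})$, and have product $1$. So $A=E_1\times E_2\times E_3$ and $B=E_1\times E_2\times(y^2=x^3-1)$ violate the principle.

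One can also see this directly. The primes of degree one lie over $p\equiv1,5,7,11\bmod24$. For $p\equiv1,5,11$ the Frobenius polynomials of $A$ and $B$ are equal. For $p\equiv7$ the traces of $E_1$ and $E_2$ vanish, and the polynomials differ by $z\mapsto-z$. In each class at least one curve is ordinary, so the signs for the four classes are forced to be $+,+,-,+$. These are not the values of a character.}
\end{example}

\begin{theorem}\label{dim3} Let $A,B$ be abelian threefolds which are locally quadratic twists. Then $B$ fails to be a quadratic twist of $A$ if and only if the following holds. One has $A\sim E_1\times E_2\times E_3$ for elliptic curves over $K$ whose CM characters $\eta_1,\eta_2,\eta_3$ are nontrivial and have product $1$, and $B$ is a quadratic twist of $E_1\times E_2\times E_3^{\eta_1}$.
\end{theorem}
\begin{proof} Such curves have distinct CM characters, hence distinct CM fields. So the condition is sufficient by Lemma \ref{triple}.

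Suppose now that $B$ is not a quadratic twist of $A$. By Theorem \ref{simple}(2), $A_\Kb$ is not isotypic. So either $A_\Kb$ has three isotypic factors which are permuted transitively by $G$, or it has a $G$-stable isotypic factor of dimension one.

\smallskip
{\it Three permuted factors.} These elliptic curves have no complex multiplication, since conjugate CM curves are isogenous over $\Kb$. So $|\Lambda|=3$, all $d_\lambda$ are $1$, and $\Gamma$ is $A_3$ or $S_3$. Fix $\lambda$. By Lemma \ref{compare}(1), $\chi_\lambda=\theta'_\lambda/\theta_\lambda$ is a quadratic character of $G_\lambda$. It extends the character $\chi$ of Corollary \ref{odd}. As $G_\lambda/N$ is a Sylow 2-subgroup of $\Gamma$, Lemma \ref{cocycle}(1) extends $\chi$ to a quadratic character $\widetilde\chi$ of $G$. After multiplying $\widetilde\chi$ by the signature of $\Gamma$ if necessary, it restricts to $\chi_\lambda$. Then $\rho'\cong{\rm Ind}_{G_\lambda}^G(\chi_\lambda W_\lambda)\cong\widetilde\chi\rho$, a contradiction.

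\smallskip
{\it A stable factor.} Now $A\sim E\times Y$, where $E$ is an elliptic curve with $\Hom(E_\Kb,Y_\Kb)=0$. Correspondingly $B\sim E'\times Y'$ and $\Lambda=\Lambda_E\sqcup\Lambda_Y$. Let $\eta$ be the CM character of $E$. For $\lambda\in\Lambda_E$ one has $d_\lambda=1$ and $G_\lambda=\ker\eta$. By Lemma \ref{compare}(1), the only sign of $\sigma\in\ker\eta$ is $\theta'_\lambda(\sigma)/\theta_\lambda(\sigma)$. If $\eta=1$, the sign is thus a character of $G$ and $B$ is a quadratic twist of $A$. So $\eta\neq1$.

The traces of $E$ and $E'$ agree up to sign on $\ker\eta$ and vanish elsewhere. By Lemma \ref{small} we may replace $B$ by a quadratic twist and suppose that $E'=E$. Then the sign on $\ker\eta$ is $+1$. Outside $\ker\eta$ the eigenvalues of $E$ are stable under $-1$. Cancelling them, we see that $Y,Y'$ satisfy the hypothesis of Lemma \ref{small}. So $B\sim E\times Y^\chi$ for a quadratic character $\chi$.

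Let $t$ be the trace of $G$ on $V_\ell(Y)$. We have $\chi t=t$ on $\ker\eta$. Thus $t$ vanishes on
\[ J=\{\sigma\in G\ |\ \eta(\sigma)=1,\ \chi(\sigma)=-1\}.\]
Since $B$ is isogenous neither to $A$ nor to $A^\eta$, one has $\chi t\neq t$ and $\chi\eta t\neq t$. So there are $\sigma_1,\sigma_2$ with $t(\sigma_i)\neq0$, at which $(\eta,\chi)$ takes the values $(-1,-1)$ and $(-1,1)$ respectively. Note that $\sigma_1\sigma_2\in J$. Put
\[ \Sigma=\{\sigma\in G\ |\ \tr\theta_\lambda(\sigma)\neq0\mbox{ for some }\lambda\in\Lambda_Y\mbox{ fixed by }\sigma\}.\]
Formula (\ref{trace}) for $Y$ shows that $\sigma\in\Sigma$ if and only if the trace of $Y$ is not identically zero on $\sigma H$. Hence $\sigma_1,\sigma_2\in\Sigma$. Also $\Sigma\cap J=\emptyset$, because $J$ is open. There are three possibilities for $Y$.

(a) $Y_\Kb$ is isotypic with $d=1$, or it has two isotypic factors which are interchanged by $G$ (and so have no complex multiplication). Then all $\lambda\in\Lambda_Y$ have the same stabilizer and $d_\lambda=1$. So $\Sigma$ is this stabilizer, and it contains $\sigma_1\sigma_2\in J$. This is impossible.

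(b) $Y_\Kb$ is isotypic with $d=2$. Fix $\lambda\in\Lambda_Y$ and write $\theta=\theta_\lambda$. By Remark \ref{zero} for $Y$, the set $\Sigma$ consists of the $\sigma\in G_\lambda$ with $\tr\theta(\sigma)\neq0$. Since $\tr\theta$ vanishes on $J\cap G_\lambda$, one has $\theta\oplus\eta\theta\cong\chi\theta\oplus\chi\eta\theta$. If $\theta$ is irreducible, then $\chi\theta$ is isomorphic to $\theta$ or to $\eta\theta$. So $\tr\theta$ vanishes at $\sigma_1$ or at $\sigma_2$. If $\theta=\phi_1\oplus\phi_2$, then $\phi_1/\phi_2$ equals $-1$ on the coset $J\cap G_\lambda$. So it is trivial on $G_\lambda\cap\ker\eta\cap\ker\chi$, and is a quadratic character with value $-1$ at $\sigma_1\sigma_2$. Again $\tr\theta$ vanishes at $\sigma_1$ or at $\sigma_2$. So this case is impossible as well.

(c) $Y\sim E_2\times E_3$ for elliptic curves over $K$ which are not isogenous over $\Kb$. Let $\eta_2,\eta_3$ be their CM characters. Then $\Sigma=\ker\eta_2\cup\ker\eta_3$. Neither kernel meets $J$, so neither contains both $\sigma_1$ and $\sigma_2$. Say $\sigma_2\in\ker\eta_2$ and $\sigma_1\in\ker\eta_3$. The image of $\ker\eta_2$ under $(\eta,\chi)$ contains $(-1,1)$ and not $(1,-1)$. So $\ker\eta_2\subset\ker\chi$, and $\eta_2=\chi$. In the same way $\eta_3=\chi\eta$. With $E_1=E$ and $\eta_1=\eta$, all three characters are nontrivial and have product $1$. Finally
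\[ B\sim E_1\times E_2^{\eta_2}\times E_3^{\eta_1\eta_3}\sim E_1\times E_2\times E_3^{\eta_1}.\]
\end{proof}

\begin{corollary}\label{all} The principle holds for all abelian varieties of dimension $g$ over all number fields if and only if $g\leq2$. It holds for $g=3$ if $K$ has a real place. It fails over $\Q$ for every $g\geq4$.
\end{corollary}
\begin{proof} The case $g\leq2$ was noted after Lemma \ref{small}. For $g\geq3$, apply Lemma \ref{triple} over $\Q(\sqrt{-6})$ to the varieties $E_1^{g-2},E_2,E_3$ of Example \ref{three}.

If $K$ has a real place, then a complex conjugation acts nontrivially on the CM field of every CM elliptic curve over $K$. So three nontrivial CM characters cannot have product $1$, and Theorem \ref{dim3} applies.

For $g\geq4$, let $\eta_1,\eta_2,\eta_3$ be the characters of $\Q(\sqrt{-1})$, $\Q(\sqrt{-2})$, $\Q(\sqrt2)$, and let $E/\Q$ be an elliptic curve without complex multiplication. Apply Lemma \ref{triple} over $\Q$ to $E_1^{g-3}$, $E_2$ and $E\times E^{\eta_3}$. \end{proof}

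\section{Appendix}

In \cite{ACF} it is left open whether locally quadratic twists are always strongly locally quadratic twists. By Theorem \ref{dim3} and Lemma \ref{triple}, this is true for $g\leq3$. It is false for $g=4$.

\begin{example}{\rm Let $K=\Q(\sqrt{-1},\sqrt6)$. Over $K$, the curves $E_2,E_3$ of Example \ref{three} have the same CM character $\eta$, namely the character of $K(\sqrt2)$. Let $\phi$ be a character of order $4$ of $\Gal(K(2^{1/4})/K)$, so that $\phi^2=\eta$. For an elliptic curve $E$, let $E[\phi]$ be the twist of $E^2$ by $\phi$, where the fourth roots of unity are embedded in ${\rm GL}_2(\Z)$. Its Galois representation is $\rho_E\otimes(\phi\oplus\phi^{-1})$. Put
\[ A=E_2^2\times E_3[\phi],\qquad B=E_2[\phi]\times E_3^2 .\]
If $\eta(\sigma)=1$, then $\phi(\sigma)=\pm1$ and $\Ev\rho'(\sigma)=\phi(\sigma)\Ev\rho(\sigma)$. If $\eta(\sigma)=-1$, then $\sigma$ has the same eigenvalues $\pm a$ on $E_2$ and on $E_3$, with $a^2=-\nu(\sigma)$. So its eigenvalues on both $A$ and $B$ are $\pm a$ and $\pm\sqrt{-1}\,a$, each with multiplicity two. Thus $A$ and $B$ are locally quadratic twists.

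Let $v$ be a prime which is inert in $K(\sqrt2)$. Suppose that $B\sim A^\psi$ over $K_v$ for a quadratic character $\psi$. The curves $E_2,E_3$ are not isogenous over $\overline{K}_v$, so $E_2[\phi]\sim(E_2^\psi)^2$ over $K_v$. A Frobenius element has eigenvalues $\pm\sqrt{-1}\,a$ on the first variety and $\pm a$ on the second, a contradiction. Hence $A$ and $B$ fail to be quadratic twists over $K_v$ for a set of primes of density $1/2$.}
\end{example}

\end{document}
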